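\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\OPTsm}{\mathtt{OPT}^{\mathtt{sm}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\Explore}{\mathsf{Explore}}
\newcommand{\xce}{x^{\mathrm{CE}}}
\newcommand{\xmax}{x^{\max}}
\newcommand{\xo}{x^{\circ}}

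\title{Bayesian Exploration without Slack:\\
Optimal Regret against All Incentive-Compatible Policies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bayesian Exploration, a principal learns an unknown state by recommending actions to successive groups of agents who play a game. The recommendations must be Bayesian incentive-compatible (BIC). For stochastic utilities, Mansour, Slivkins, Syrgkanis and Wu obtained logarithmic regret against the policies whose incentive constraints hold with a given slack $\delta>0$. They left open whether one can compete with all $\delta>0$ at once.

We remove the slack entirely and find the optimal constant. For every finite game and state space, and arbitrary noise, the least possible regret against \emph{all} BIC policies is $(c^*+o(1))\log T$. Here $c^*$ is the value of an explicit linear program of polynomial size, and one policy attains the bound without knowing $T$. Regret $O(\log T)$ is attainable in polynomial time per round. Against all strictly BIC policies, it is attainable without knowing the noise. The main tool is an exact correction of the principal's estimation errors, which lets her respect incentive constraints that hold with equality.
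\end{abstract}

\section{Introduction}

A platform that advises its users also learns from them. A navigation service finds out how a road performs by sending drivers there, and a driver accepts a route only if it serves her own interest. \citet{MSSW} study this tension in a model called \emph{Bayesian Exploration}. In each round, new agents play a game whose payoffs depend on a fixed unknown state. A principal recommends their actions and observes the payoffs. She maximizes her own reward over $T$ rounds, subject to the recommendations being Bayesian incentive-compatible (BIC).

For deterministic utilities, they obtain constant regret against the best BIC policy. For stochastic utilities, their Theorem~3.3 gives regret $C_\delta\log T$ against a weaker benchmark: the \emph{$\delta$-BIC} policies, under which every deviation loses at least a given $\delta>0$. The slack is what absorbs estimation errors. Their concluding section asks whether one can compete with all $\delta>0$ simultaneously, and notes that their approach does not reach $\delta=0$. They also leave open which dependence on the instance is necessary.

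\xhdr{Motivating example.}
Suppose that the game, averaged over the prior, is matching pennies. The first recommendation is made without data, so it must be the unique correlated equilibrium of this game, where all incentive constraints are tight. Thus no $\delta$-BIC policy exists for any $\delta>0$, and a guarantee against such policies is empty. Yet the principal may have much to learn and to gain in later rounds.

\xhdr{Results and techniques.}
We characterize the unrestricted benchmark and achieve regret $O(\log T)$ against it, in polynomial time per round. A variant that does not know the noise competes with all $\delta>0$ at once, which answers the question above. Our main result is that the optimal regret is $(c^*+o(1))\log T$ on every instance, with an explicit $c^*$. It needs no assumption of explorability, uniqueness, or finite divergences. Finally, for finitely supported noise, $c^*=0$ implies regret $O(\log\log T)$, and even $O(1)$ if the optimum is unique.

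There are three ingredients. First, the principal can compute the error probabilities of her own estimate of the state. By inverting the matrix of these probabilities, she can make the joint law of the state and the recommendation \emph{exactly} equal to a target. This requires an estimate that never errs in certain directions, and these directions also determine which actions are explorable. Second, exact implementation lets her hide a procedure that is not BIC among rounds that complement it. Third, to reach the optimal constant she verifies only the one joint action that she intends to repeat. The errors of this cheap verification are cancelled by a rare \emph{audit}, in which she learns the state thoroughly.

\section{Related Work}

Incentivized exploration originates with \citet{KMP} and \citet{CH}. For one agent per round, \citet{MSS} obtain optimal regret rates up to prior-dependent factors, under assumptions that make all actions explorable. They do so by hiding exploration amid exploitation. \citet{SS} characterize explorability and sample complexity for independent priors. \citet{IMSW} treat heterogeneous agents with deterministic rewards, relaxing incentive-compatibility when types are private. \citet{CCS} show that the treatment of ties affects what can be learned. To our knowledge, \citet{MSSW} remains the best result for games with stochastic utilities. We take from that paper the phased expansion of the explorable set, the max-support policies, and the randomly placed dedicated rounds.

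A single round is a problem of information design \citep{KG,BM}. \citet{HMCG} describe persuasion with a noisy sender through a confusion matrix. Inverting such a matrix to remove bias is a classical device, as in randomized response \citep{Warner}.

Without incentives, optimal logarithmic constants are due to \citet{LR}, to \citet{ATA} for finite parameter spaces, and to \citet{GL}; see also \citet{CMP}, and \citet{BKK} for a cost constraint. Our lower bound uses their change of measure, and our policy follows the familiar pattern of estimating, verifying and then exploiting. Bounded regret and $\log\log T$ terms in structured bandits are studied by \citet{LM} and \citet{JZ}. Our setting differs in that the constraints couple different states, and must hold exactly in every round.

\section{Bayesian Exploration: the model and our results}

There are $n$ agents per round and a finite set $\cA=\cA_1\times\dots\times\cA_n$ of joint actions, called \emph{actions} for short. A state is drawn once from a known prior $\psi$ with full support on a finite set $\Theta$. Agent $i$ has expected utility $u_i(a,\theta)$ and the principal has expected reward $f(a,\theta)$; all these functions are known. When $a$ is played in state $\theta$, the principal observes an independent draw from a distribution $D_{a,\theta}$ on $[0,1]^{n+1}$ with mean $U(a,\theta)=(f,u_1,\dots,u_n)(a,\theta)$. A \emph{policy} chooses each recommendation from the past observations and a random seed. Each agent knows the policy and the round, and sees only her own recommendation. We write $\Pr_\theta$ and $\Ex_\theta$ for conditioning on the state.

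An \emph{allocation} $x$ gives a distribution $x(\cdot|\theta)$ on $\cA$ for each state. A policy has allocation $x^t(a|\theta)=\Pr_\theta[a_t=a]$ in round $t$. For $j=(i,a_i,a_i')$ with $a_i\ne a_i'$, define the linear functions
\begin{align*}
r(x)&=\textstyle\sum_{\theta,a}\psi(\theta)\,x(a|\theta)\,f(a,\theta),\\
g_j(x)&=\textstyle\sum_{\theta,a_{-i}}\psi(\theta)\,x(a_i,a_{-i}|\theta)
 \bigl(u_i(a_i,a_{-i},\theta)-u_i(a_i',a_{-i},\theta)\bigr).
\end{align*}
An allocation is \emph{BIC} if $g_j(x)\ge0$ for all $j$. It is \emph{strictly BIC} if $g_j(x)>0$ whenever $a_i$ is recommended with positive probability. A policy is (strictly) BIC if all its allocations are. Every $\delta$-BIC policy with $\delta>0$ is strictly BIC. The benchmark and the regret of a policy $\pi$ are
\[
\OPT=\sup_{\text{BIC policies},\ t\ge1} r(x^t),\qquad
R_\pi(T)=\sum_{t=1}^T\bigl(\OPT-r(x^t)\bigr).
\]
Let $R^*(T)$ be the infimum of $R_\pi(T)$ over BIC policies, which may depend on $T$.

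\citet{MSSW} assume that $D_{a,\theta}$ is determined by $U(a,\theta)$. We call such noise \emph{mean-determined}, and assume it only where stated. The principal knows the noise, except in Theorem~\ref{thm:free}. As in their paper, running times count arithmetic operations and uniform random draws at unit cost. Logarithms are natural, and asymptotic notation refers to a fixed instance unless the parameters are displayed.

\subsection{Statement of the main results}

\begin{theorem}\label{thm:log}
For every instance and every $T$, some BIC policy has regret
\[
O\Bigl(\frac{|\cA|\,|\Theta|^3}{p\,\kappa^2}\,\log\frac{2|\cA|\,|\Theta|\,T}{p}\Bigr),
\]
where $p,\kappa>0$ depend only on the instance and are defined in Section~\ref{sec:explore}. If the distributions $D_{a,\theta}$ have finite supports and are given as tables, then $\OPT$ and each round of the policy are computable in time polynomial in the input size.
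\end{theorem}

\begin{theorem}\label{thm:free}
For every $T$ there is a policy that does not input the noise distributions, is BIC for every choice of them, runs in polynomial time per round, and has expected total reward at least $T\cdot\OPTsm-O(\log T)$. The number $\OPTsm$ and the implied constant depend only on $\psi$ and $U$. For mean-determined noise:
\begin{itemize}
\item[(a)] no strictly BIC policy earns more than $\OPTsm$ in any round;
\item[(b)] $\OPTsm=\OPT$ if, for each $a$, the distributions $D_{a,\theta}$ are mutually absolutely continuous.
\end{itemize}
\end{theorem}

Part (a) implies Theorem~3.3 of \citet{MSSW} with one policy and one constant for all $\delta>0$. Next is our main result.

\begin{theorem}\label{thm:opt}
For every instance, $\lim_{T\to\infty}R^*(T)/\log T=c^*$, the value of the linear program in Section~\ref{sec:LP}. Moreover, a single BIC policy $\pi$, independent of $T$, has $R_\pi(T)=(c^*+o(1))\log T$.
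\end{theorem}

The sets $\Alt(\theta,b)$ and $F$ in the next statement are also defined in Section~\ref{sec:LP}; $F$ is the set of optimal solutions of the program that defines the benchmark.

\begin{theorem}\label{thm:sub}
Suppose that the distributions $D_{a,\theta}$ have finite supports.
\begin{itemize}
\item[(a)] If $c^*=0$, then $R^*(T)=O(\log\log T)$.
\item[(b)] If all sets $\Alt(\theta,b)$ are empty, a single BIC policy has bounded regret.
\item[(c)] If $F$ is a single point, then $R^*(T)$ is bounded if and only if $c^*=0$.
\end{itemize}
\end{theorem}

\subsection{Discussion of the benchmarks}

Unlike the $\delta$-BIC benchmark, $\OPT$ is sensitive to which observations can rule out a state with certainty. For this reason, knowledge of the noise cannot be dropped from Theorem~\ref{thm:log}.

\begin{example}
There is one agent, and two equally likely states $0,1$. Action $a$ has utility $1/3$ in state $0$ and $2/3$ in state $1$. Action $b$ has utilities $0$ and $2/3$. The principal earns $1$ from $b$ and $0$ from $a$. An allocation is BIC if and only if $x(b|0)=0$.

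With deterministic utilities, $a$ reveals the state and $\OPT=1/2$, whereas strictly BIC policies earn $0$. Now let the realized utility of $a$ have support $\{0,\frac13,\frac23,1\}$ in both states. Every sequence of these values is possible in state $0$, so no BIC policy recommends $b$ after such a sequence. Hence a policy that is BIC for both versions has regret $T/2$ in the deterministic one.
\end{example}

\section{Warm-up and tools}

Sections~\ref{sec:bench}--\ref{sec:wrap} do not use that the observation is the vector of realized utilities. They apply to arbitrary observation distributions.

\subsection{Explorable actions}\label{sec:bench}

A \emph{family} $\cE$ assigns a set $\cE(\theta)\subseteq\cA$ to each state. Write
\[
\theta\preceq_\cE\phi\ \text{ if } D_{a,\theta}\ll D_{a,\phi}\text{ for all }a\in\cE(\theta),
\qquad
\theta\equiv_\cE\phi\ \text{ if } D_{a,\theta}=D_{a,\phi}\text{ for all }a\in\cE(\theta).
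\]
The first relation says that, in state $\theta$, these actions can never rule out $\phi$.

\begin{lemma}\label{lem:hist}
Suppose that in state $\theta$ a policy almost surely uses only actions in $\cE(\theta)$ up to round $t$. If $\theta\preceq_\cE\phi$, the law of its seed and history up to round $t$ in state $\theta$ is absolutely continuous with respect to the law in state $\phi$. If $\theta\equiv_\cE\phi$, the two laws are equal.
\end{lemma}
\begin{proof}
Given the seed, the density of a history is the product of the densities of its observations. Almost surely under $\theta$, each factor belongs to an action in $\cE(\theta)$. The corresponding factor under $\phi$ is then almost surely positive in the first case, and equal to it in the second.
\end{proof}

Let $\cP(\cE)$ be the set of BIC allocations $x$ such that
\begin{equation}\label{eq:P}
\theta\equiv_\cE\phi\ \Rightarrow\ x(\cdot|\theta)=x(\cdot|\phi),
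\qquad
\theta\preceq_\cE\phi\ \Rightarrow\ \supp x(\cdot|\theta)\subseteq\supp x(\cdot|\phi).
\end{equation}
This set is convex. It contains a fixed correlated equilibrium $\xce$ of the prior-averaged game, viewed as a state-independent allocation. Define families by
\[
E_0(\theta)=\emptyset,\qquad
E_{\ell+1}(\theta)=\textstyle\bigcup_{x\in\cP(E_\ell)}\supp x(\cdot|\theta),
\]
and abbreviate the relations of $E_\ell$ as $\preceq_\ell$ and $\equiv_\ell$. By averaging, there is $x^{(\ell)}\in\cP(E_\ell)$ with support exactly $E_{\ell+1}$.

\begin{claim}\label{cl:fam}
The families $E_\ell$ increase and are constant from some $\ell^*\le|\cA||\Theta|$ on. Each $\preceq_\ell$ is a preorder, each $\equiv_\ell$ is an equivalence relation, and $\theta\preceq_\ell\phi$ implies $E_{\ell+1}(\theta)\subseteq E_{\ell+1}(\phi)$. For finite supports, all $E_\ell$ and $x^{(\ell)}$ are computable in polynomial time.
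\end{claim}
\begin{proof}
Enlarging a family shrinks both relations, and so enlarges $\cP$. Monotonicity follows by induction from $E_0\subseteq E_1$. The stated inclusion follows from \eqref{eq:P}. For $\ell\ge1$, $\theta\preceq_\ell\phi$ implies $\theta\preceq_{\ell-1}\phi$, hence $E_\ell(\theta)\subseteq E_\ell(\phi)$. This gives transitivity. Likewise $\theta\equiv_\ell\phi$ implies $E_\ell(\theta)=E_\ell(\phi)$, so $\equiv_\ell$ is an equivalence relation. The case $\ell=0$ is trivial.

To compute $x^{(\ell)}$, keep a set of forbidden pairs $(a,\theta)$, initially empty. Solving one linear program per pair and averaging, find $x$ of maximal support among the BIC allocations that are constant on $\equiv_\ell$-classes and vanish on forbidden pairs. Forbid $(a,\theta)$ whenever $x(a|\phi)=0$ for some $\phi\succeq_\ell\theta$. Repeat until no pair is added. By induction, all members of $\cP(E_\ell)$ vanish on forbidden pairs, and the final $x$ satisfies \eqref{eq:P}.
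\end{proof}

Write $E,\preceq,\equiv,\xmax$ for $E_{\ell^*},\preceq_{\ell^*},\equiv_{\ell^*},x^{(\ell^*)}$. Define the polytopes
\[
W=\{\text{allocations supported in $E$ and constant on $\equiv$-classes}\},
\qquad Q=\{x\in W: x\text{ is BIC}\}.
\]
A policy, BIC or not, is \emph{admissible} if in each state $\theta$ it almost surely uses only actions in $E(\theta)$. By Lemma~\ref{lem:hist}, its allocations lie in $W$.

\begin{lemma}\label{lem:Q}
Every allocation of a BIC policy lies in $Q$.
\end{lemma}
\begin{proof}
Suppose that the allocations before round $t$ are supported in $E$. By Lemma~\ref{lem:hist}, $x^t\in\cP(E)$. Hence $x^t$ is supported in $E_{\ell^*+1}=E$, and lies in $Q$.
\end{proof}

We show in Section~\ref{sec:wrap} that $\OPT=\max_Q r$.

\subsection{Exact implementation from a noisy signal}

Fix one \emph{representative} in each class of each $\equiv_\ell$.

\begin{definition}
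A \emph{signal at level $\ell$} is a function $\sigma$ of the seed and history, whose value is a representative for $\equiv_\ell$ or the symbol $\bot$. It is \emph{$\eps$-accurate} if its law is the same in $\equiv_\ell$-equivalent states and, for all $\theta$,
\[
\Pr\nolimits_\theta[\sigma\equiv_\ell\theta]\ge1-\eps,\qquad
\Pr\nolimits_\theta[\sigma=\phi]=0\ \text{ unless }\phi\preceq_\ell\theta .
\]
The level is $\ell^*$ when not specified.
\end{definition}

By convention, any rule $x(\cdot|\sigma)$ equals $\xce$ when $\sigma=\bot$.

\begin{lemma}[exact implementation]\label{lem:exact}
Let $\sigma$ be $\eps$-accurate at level $\ell$, with $\eps\le1/4$. Let $x$ be an allocation supported in $E_{\ell+1}$ and constant on $\equiv_\ell$-classes. There are reals $\hat x(a|\phi)$, for representatives $\phi$, that sum to $1$ over $a$, vanish for $a\notin E_{\ell+1}(\phi)$, and satisfy
\[
\Ex_\theta[\hat x(a|\sigma)]=x(a|\theta)\qquad\text{for all }a,\theta.
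\]
Moreover:
\begin{itemize}
\item[(a)] $|\hat x-x|\le2\eps$ entrywise.
\item[(b)] Fix $a$ and a set $Z$ of representatives. If $x(a|\theta)\le\xi$ and $\Pr_\theta[\sigma\notin Z]\le\gamma$ for all $\theta\in Z$, then $|\hat x(a|\theta)-x(a|\theta)|\le2\eps\xi+3\gamma$ for all $\theta\in Z$.
\end{itemize}
\end{lemma}

If $\hat x\ge0$, then drawing from $\hat x(\cdot|\sigma)$ has allocation exactly $x$, and we say that $x$ is \emph{implementable from $\sigma$}. By (a), this holds whenever $x\ge2\eps$ on $E_{\ell+1}$.

\begin{proof}
It suffices to consider representatives. Let $M_{\theta\phi}=\Pr_\theta[\sigma=\phi]$ and $\mu_\theta=\Pr_\theta[\sigma=\bot]$. Then $\|I-M\|_\infty\le2\eps$, so $M^{-1}=\sum_{k\ge0}(I-M)^k$ exists and has norm at most $2$. By transitivity, $(M^{-1})_{\theta\phi}=0$ unless $\phi\preceq_\ell\theta$. Put
\[
\hat x(a|\cdot)=M^{-1}\bigl(x(a|\cdot)-\xce(a)\,\mu\bigr).
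\]
The required identity holds, and the sums equal $1$ because $M\mathbf 1=\mathbf 1-\mu$. If $a\notin E_{\ell+1}(\theta)$, then $\xce(a)=0$, and $x(a|\phi)=0$ for all $\phi\preceq_\ell\theta$ by Claim~\ref{cl:fam}. So $\hat x(a|\theta)=0$.

Fix $a$ and let $d=\hat x(a|\cdot)-x(a|\cdot)$. Then $Md=e$, where $e_\theta=x(a|\theta)-\Ex_\theta[x(a|\sigma)]$. Since $|e_\theta|\le\eps$, part (a) follows. For (b), we have $|e_\theta|\le\eps\xi+\gamma$ on $Z$. Let $\theta$ maximize $|d_\theta|$ over $Z$. Row $\theta$ of $Md=e$ and part (a) give
\[
(1-\eps)|d_\theta|\le\eps\xi+\gamma+\eps|d_\theta|+2\eps\gamma ,
\]
which implies (b).
\end{proof}

\subsection{Hiding a procedure}

All subroutines in this paper have durations fixed in advance. A concatenation of them is BIC as soon as each round has an allocation in $Q$.

\begin{lemma}[hiding]\label{lem:hide}
Suppose that an admissible policy has produced an $\eps$-accurate signal $\sigma$. Consider an admissible continuation of $N$ steps, which may use the whole past, with allocations $v^1,\dots,v^N$. Let $x\in Q$, and suppose that each $2x-v^s$ is an allocation implementable from $\sigma$. Then the continuation can be executed within $2N$ rounds that all have allocation $x$. The hypothesis holds if $\eps\le1/4$ and $2x-v^s\ge2\eps$ on $E$ for all $s$.
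\end{lemma}
\begin{proof}
Give step $s$ two rounds. In one of them, chosen by a fresh fair coin, execute the step. In the other, implement $2x-v^s$ and discard the observation. The law of the continuation is unchanged, and both rounds have allocation $\frac12v^s+\frac12(2x-v^s)=x$. The last sentence follows from Lemma~\ref{lem:exact}(a), as $x,v^s\in W$.
\end{proof}

We say that the continuation is \emph{hidden under $x$}.

\section{Logarithmic regret against all BIC policies}

\subsection{An exploring subroutine}\label{sec:explore}

Let $p>0$ be a lower bound on the positive entries of $x^{(0)},\dots,x^{(\ell^*)}$.

For each level $1\le\ell\le\ell^*$, representative $\phi$, and state $\phi'\not\equiv_\ell\phi$, fix an action $a\in E_\ell(\phi)$ and an event $G$ with $D_{a,\phi}(G)\ne D_{a,\phi'}(G)$. If $\phi\not\preceq_\ell\phi'$, choose them so that $D_{a,\phi'}(G)=0$. Let $\kappa$ be the least of the gaps $|D_{a,\phi}(G)-D_{a,\phi'}(G)|$, or $1$ if there are none. The \emph{test of $\phi$ against $\phi'$} takes $m$ samples of $a$. It succeeds if the frequency of $G$ differs from $D_{a,\phi}(G)$ by less than $\kappa/2$.

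\begin{framed}
\noindent\textbf{Subroutine $\Explore(\eps)$}, for $0<\eps\le p/4$.

\noindent Put $m=\lceil2\kappa^{-2}\log(3|\cA||\Theta|^2/\eps)\rceil$ and $N=\lceil2|\Theta|^2m/p\rceil$. Let $\sigma_0$ be the only representative at level $0$. Run phases $\ell=0,\dots,\ell^*-1$ of $N$ rounds each, and output $\sigma_{\ell^*}$. If $\sigma_\ell=\bot$, phase $\ell$ plays $\xce$ and sets $\sigma_{\ell+1}=\bot$. Otherwise:
\begin{enumerate}
\item Obtain $\hat x$ from Lemma~\ref{lem:exact}, applied to $x^{(\ell)}$ and $\sigma_\ell$.
\item Dedicate $|\Theta|^2m$ rounds to each action in $E_{\ell+1}(\sigma_\ell)$. Fill the other rounds with independent draws, so that the expected action frequencies in the phase equal $\hat x(\cdot|\sigma_\ell)$. Play the rounds in uniformly random order.
\item The \emph{candidates} are the level-$(\ell+1)$ representatives $\phi\equiv_\ell\sigma_\ell$. Run all their level-$(\ell+1)$ tests on disjoint sets of dedicated samples. Let $\sigma_{\ell+1}$ be the first candidate whose tests all succeed, or $\bot$ if there is none.
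\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:explore}
$\Explore(\eps)$ is BIC, lasts $\ell^*N=O(\log(1/\eps))$ rounds, and outputs an $\eps$-accurate signal.
\end{lemma}
\begin{proof}
We show by induction that $\sigma_\ell$ is $\ell\eps/(|\cA||\Theta|)$-accurate at level $\ell$. Given this for $\ell$, Lemma~\ref{lem:exact}(a) yields $\hat x\ge p/2$ on $E_{\ell+1}$. Each action has a fraction at most $p/2$ of dedicated rounds, so step 2 is feasible. Every round of the phase has allocation $x^{(\ell)}$, which is BIC. All candidates have $E_{\ell+1}(\phi)=E_{\ell+1}(\sigma_\ell)$, and they have at most $|\Theta|^2$ tests in total. So step 3 has enough samples.

All allocations so far are supported in $E_{\ell+1}$. By Lemma~\ref{lem:hist}, $\sigma_{\ell+1}$ has the same law in $\equiv_{\ell+1}$-equivalent states. Let $\theta$ be the true state. If $\phi\not\preceq_{\ell+1}\theta$, the test of $\phi$ against $\theta$ almost surely sees frequency $0$ and fails. So $\Pr_\theta[\sigma_{\ell+1}=\phi]=0$.

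Finally, suppose $\sigma_\ell\equiv_\ell\theta$. Then the level-$(\ell+1)$ representative of $\theta$ is a candidate. By Hoeffding's inequality, each of its tests fails with probability at most $2e^{-m\kappa^2/2}$. Each other candidate succeeds against $\theta$ with probability at most $e^{-m\kappa^2/2}$. So the error grows by at most $3|\Theta|e^{-m\kappa^2/2}\le\eps/(|\cA||\Theta|)$.
\end{proof}

Every later call to $\Explore$ starts from scratch, so it is independent of the past given the state.

\subsection{Putting this together: proof of Theorem~\ref{thm:log}}\label{sec:wrap}

Let $x^*$ maximize $r$ over $Q$. Run $\Explore(\eps)$ with $\eps=p/(4T)$. Put $\beta=1/(2T)$ and $x=(1-\beta)x^*+\beta\xmax\in Q$. Since $x\ge\beta p=2\eps$ on $E$, we can implement $x$ in all later rounds. This policy is BIC and eventually earns at least $r(x^*)-\beta$ per round. Letting $T\to\infty$ and using Lemma~\ref{lem:Q}, we get
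\[
\OPT=\max_{x\in Q}r(x).
\]
The regret is at most $\ell^*N+1$, which is the stated bound.

For the running time, Claim~\ref{cl:fam} gives $Q$ and the $x^{(\ell)}$. It remains to compute the matrices $M$. Given the state and $\sigma_\ell$, the tests are independent. So $\Pr_\theta[\sigma_{\ell+1}=\phi]$ is obtained from the law of $\sigma_\ell$ and the success probabilities of the tests in polynomially many operations. Each success probability is a binomial sum that takes $O(m)$ operations, and we spread these over the $N\ge m$ rounds of the phase. The random order is generated online, by sampling without replacement from counters. \qed

\subsection{Unknown noise: proof of Theorem~\ref{thm:free}}

We use the standard trick of randomized rounding. Replace each observed vector $Y$ by a pair $(I,Z)$, where $I$ is a uniformly random coordinate and $Z$ is Bernoulli with mean $(1+2Y_I)/4$. The law of $(I,Z)$ has full support, depends only on $U(a,\theta)$, and determines $U(a,\theta)$. This defines a \emph{smoothed instance}. Let $\OPTsm$ be its benchmark, and run the policy of Theorem~\ref{thm:log} for it. The allocations of this policy do not depend on the original noise, which gives the first assertions.

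For mean-determined noise, $D_{a,\theta}=D_{a,\phi}$ if and only if $U(a,\theta)=U(a,\phi)$. So the relations $\equiv_\cE$ are the same in the original and smoothed instances. Under the hypothesis of (b), so are the relations $\preceq_\cE$. Then $Q$ is the same, which proves (b).

For (a), let $E,\cP,Q$ refer to the smoothed instance. Consider a strictly BIC policy in the original instance, whose allocations before round $t$ are supported in $E$. By Lemma~\ref{lem:hist}, $x^t$ is constant on $\equiv$-classes. Let $\bar x(a|\theta)=\sum_\phi\psi(\phi)x^t(a|\phi)$. The allocation $(1-\beta)x^t+\beta\bar x$ recommends the same individual actions as $x^t$, so it is BIC for small $\beta>0$. Its support does not depend on the state, so it lies in $\cP(E)$ and is supported in $E$. Hence $x^t\in Q$. By induction, $r(x^t)\le\OPTsm$ for all $t$. \qed

\section{The optimal constant}

This section proves the upper bound in Theorem~\ref{thm:opt}. The lower bound is in Appendix~\ref{app:LB}.

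\subsection{The linear program}\label{sec:LP}

Let $F=\{x\in Q:r(x)=\OPT\}$ be the optimal face, and put
\[
S(\theta)=\textstyle\bigcup_{x\in F}\supp x(\cdot|\theta),\qquad J=\{j:g_j=0\text{ on }F\}.
\]
We say \emph{on $S$} for the pairs $(a,\theta)$ with $a\in S(\theta)$, and \emph{off $S$} for those with $a\in E(\theta)\setminus S(\theta)$. By averaging, fix $\xo\in F$ that is positive on $S$ and has $g_j(\xo)>0$ for $j\notin J$. Decrease $p$ so that $\xo\ge p$ on $S$.

Let $\cK$ be the cone of arrays $z(a|\theta)$ that vanish outside $E$, are constant on $\equiv$-classes, and satisfy
\[
\textstyle\sum_az(a|\theta)=0\ \ \forall\theta,\qquad z\ge0\text{ off }S,\qquad g_j(z)\ge0\ \ \forall j\in J.
\]
We have $x-x'\in\cK$ for $x\in Q$ and $x'\in F$. Conversely, $\xo+z\in Q$ for every $z\in\cK$ of sufficiently small norm, because the remaining constraints are slack at $\xo$. In particular $r\le0$ on $\cK$. Put $h=\xmax-\xo\in\cK$, so that $h\ge p$ off $S$ and $-r(h)\le1$.

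Write $\KL_a(\theta,\phi)=\KL(D_{a,\theta}\|D_{a,\phi})$. For $b\in S(\theta)$, define
\[
\Alt(\theta,b)=\bigl\{\phi:\ b\notin S(\phi),\ \ \KL_a(\theta,\phi)=0\ \forall a\in S(\theta),\ \ \KL_a(\theta,\phi)<\infty\ \forall a\in E(\theta)\bigr\}.
\]
These are the states that must be excluded before $b$ is repeated, and that cannot be excluded cheaply. The program has variables $x\in F$, $z\in\cK$, and $y(\theta,b,a)\ge0$ for $b\in S(\theta)$ and $a\in E(\theta)\setminus S(\theta)$.

\begin{framed}\vspace{-4mm}
\begin{align}
c^*=\min\ &-r(z)\qquad\text{subject to}\notag\\
&\textstyle\sum_b y(\theta,b,a)\le z(a|\theta)&&\text{for all $(a,\theta)$ off $S$},\label{eq:LP1}\\
&\textstyle\sum_a y(\theta,b,a)\,\KL_a(\theta,\phi)\ge x(b|\theta)&&\text{for all $\theta$, $b\in S(\theta)$, $\phi\in\Alt(\theta,b)$}.\label{eq:LP2}
\end{align}\vspace{-6mm}
\end{framed}

If $\phi\in\Alt(\theta,b)$, then $\phi\not\equiv\theta$, so some coefficient in \eqref{eq:LP2} is positive. Taking $z$ to be a large multiple of $h$ shows that the program is feasible. Its objective is nonnegative, so it has an optimal solution $(x^*,z^*,y^*)$.

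\begin{remark}
Here $x$ is the long-run allocation, and $z\log T$ is the cumulative departure from it. The departure includes whatever changes in other states are needed to keep exploration BIC. The right-hand side of \eqref{eq:LP2} is $x(b|\theta)$ rather than $1$. The reason is that the principal can draw one action in advance, and pay only for the information that this action requires.

For comparison, take one agent with $f=u_1$, all actions explorable and all states inequivalent. Suppose that each state has a unique best action, and each action is best in some state. Then $J=\emptyset$, the program separates over states, and $c^*$ is the prior average of the constants of \citet{ATA}.
\end{remark}

\subsection{Exploitation with an audit}

A cheap verification yields an action whose law is only approximately optimal, and hence possibly not BIC. The next lemma repairs this.

\begin{lemma}\label{lem:audit}
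There is $\alpha_0>0$, depending only on the instance, with the following property. Let $x^*\in F$, $0<\alpha\le\alpha_0$ and $0<\eps,\gamma\le\alpha^2$. Suppose that an admissible policy has produced an $\eps$-accurate signal $\sigma$ and a \emph{proposal} $b$ such that, in each state $\theta$:
\begin{itemize}
\item[(i)] $b\in E(\theta)\cup\{\bot\}$ almost surely;
\item[(ii)] the law of $b$ is within total variation distance $\alpha^2$ of $x^*(\cdot|\theta)$;
\item[(iii)] $\Pr_\theta[b=a]\le\gamma$ for every action $a\notin S(\theta)$.
\end{itemize}
Then there is a BIC continuation of fixed length at least $1/\gamma$, with regret $O(1+\alpha\log(1/\gamma))$.
\end{lemma}
\begin{proof}
Declare an \emph{audit} with probability $\alpha$, independently of everything else.

\emph{First part.} If there is an audit or $b=\bot$, run $\Explore(\gamma)$ and call its output $\sigma'$. Otherwise draw from $\xo(\cdot|\sigma)$ for the same number of steps. By (ii), $\Pr_\theta[b=\bot]\le\alpha^2$. So the allocations of this procedure satisfy $v^s\le\xo+\eps+\alpha+\alpha^2\le\xo+2\alpha$. Put $x=(1-\beta)\xo+\beta\xmax$ with $\beta=2\alpha/p\le1/2$. On $E$,
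\[
2x-v^s\ge(1-2\beta)\xo+4\alpha-2\alpha\ge2\eps .
\]
Hide the procedure under $x$. The regret is $O(\alpha\log(1/\gamma))$.

\emph{Second part.} This lasts $\lceil1/\gamma\rceil$ rounds. If there is no audit, recommend $b$, or a draw from $\xo(\cdot|\sigma')$ if $b=\bot$. Let $v\in W$ be the allocation of this rule, conditional on no audit. By (ii), $|v-x^*|\le2\alpha^2$. By (iii) and the accuracy of $\sigma'$, $v\le2\gamma$ off $S$. Now put $\beta'=4\gamma/p$ and
\[
x'=(1-\beta')\bigl((1-\alpha)x^*+\alpha\xo\bigr)+\beta'\xmax\in Q,\qquad
w=\frac{x'-(1-\alpha)v}{\alpha}.
\]
Off $S$ we have $\alpha w\ge\beta'p-2\gamma=2\gamma$. On $S$ we have $\alpha w\ge\alpha p-\beta'-2\alpha^2$, so $w\ge p-4\alpha/p-2\alpha\ge2\gamma$ if $\alpha_0$ is small. Thus $w\in W$ and $w\ge2\gamma$ on $E$.

Conditional on an audit, $\sigma'$ is $\gamma$-accurate. So in that case we can implement $w$ from $\sigma'$. The overall allocation in each round is $(1-\alpha)v+\alpha w=x'$, and the regret is at most $\beta'\lceil1/\gamma\rceil=O(1)$.
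\end{proof}

\subsection{Verification}

Let $B$ be a large integer. Consider $\eta\in(0,1]$, a representative $\phi$, and an action $b$ with $x^*(b|\phi)>0$. Define a distribution $q_\eta(\cdot|\phi,b)$ on $E(\phi)$ by
\[
q_\eta(a|\phi,b)=\frac1B\Bigl((1+\eta)\frac{y^*(\phi,b,a)}{x^*(b|\phi)}+\eta\Bigr)
\qquad\text{for }a\notin S(\phi),
\]
with the remaining mass spread over $S(\phi)$ in proportion to $\xo(\cdot|\phi)$. Also put
\[
x_\eta=\xo+\frac{(1+\eta)z^*+2\eta h/p}{2B}.
\]
Fix $B$ so large that, for all $\eta\in(0,1]$:
\begin{itemize}
\item $q_\eta\ge\xo/2$ on $S$;
\item $x_\eta\in Q$, and $2x_\eta\ge\xo+p/2$ on $S$;
\item $Bp\,\KL_a(\phi,\phi')\ge4$ whenever $\KL_a(\phi,\phi')>0$.
\end{itemize}
Then, for every state $\phi'$ with $b\notin S(\phi')$,
\begin{equation}\label{eq:drift}
B\textstyle\sum_aq_\eta(a|\phi,b)\,\KL_a(\phi,\phi')\ge1+\eta .
\end{equation}
For $\phi'\in\Alt(\phi,b)$, this follows from \eqref{eq:LP2}. Otherwise, either an action in $S(\phi)$ has positive divergence and contributes at least $2$, or an action in $E(\phi)$ has infinite divergence.

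To avoid moment assumptions, we use a regularized divergence. Let $X\in(-\infty,\infty]$ be the log-likelihood ratio of $\phi$ against $\phi'$ for one sample from $D_{a,\phi}$. For $\lambda\in(0,1]$ put
\[
\KL^\lambda_a(\phi,\phi')=\lambda^{-1}\bigl(1-\Ex\,e^{-\lambda X}\bigr).
\]
Since $\Ex\,e^{-X}\le1$, this is nonnegative. By monotone convergence it increases to $\KL_a(\phi,\phi')$ as $\lambda\downarrow0$. Put $\lambda_k=k^{-1/2}$. By \eqref{eq:drift}, we can choose $\eta_k\in[k^{-1/4},1]$ tending to $0$ so slowly that, for all large $k$ and all $\phi,b,\phi'$ as above,
\begin{equation}\label{eq:drift2}
B\textstyle\sum_aq_{\eta_k}(a|\phi,b)\,\KL^{\lambda_k}_a(\phi,\phi')\ge1+\eta_k/2 .
\end{equation}
Finally, let $\eps_k=k^{-12}\min\{p/6,\,1/(3B)\}$, and let $k_0$ be a large constant.

\begin{framed}
\noindent\textbf{The optimal policy.}
For each representative $\phi$, independently draw $b_\phi\sim x^*(\cdot|\phi)$ and open an empty \emph{file}. In epoch $k=1,2,\dots$:
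\begin{enumerate}
\item \emph{Estimate.} Run $\Explore(\eps_k)$, with output $\sigma_k$.
\item \emph{Verify.} Hidden under $x_{\eta_k}$, take $B(2k-1)$ steps. If $\sigma_k=\phi\ne\bot$, each step draws an action from $q_{\eta_k}(\cdot|\phi,b_\phi)$ and adds it, with its observation, to the file of $\phi$. Otherwise each step plays $\xce$.
\item \emph{Propose.} The epoch \emph{passes} if $\sigma_k=\phi\ne\bot$ and, for every $\phi'$ with $b_\phi\notin S(\phi')$, the file of $\phi$ is at least $e^{k^2}$ times as likely under $\phi$ as under $\phi'$. The proposal is $b_\phi$ if the epoch passes, and $\bot$ otherwise.
\item \emph{Exploit.} If $k\ge k_0$, apply Lemma~\ref{lem:audit} with $\alpha=k^{-2}$ and $\gamma=e^{-k^2}$.
\end{enumerate}
\end{framed}

\subsection{Putting this together: the upper bound in Theorem~\ref{thm:opt}}

Fix the true state $\theta$, and let $\theta^*$ be its representative.

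\xhdr{Verification can be hidden.}
The steps are admissible, since $\sigma_k=\phi$ implies $E(\phi)\subseteq E(\theta)$. Let $v$ be their allocation, and write $\eta=\eta_k$. Note that $\sigma_k$ is independent of the $b_\phi$. On $S$ we have $v\le\xo+\eps_k$, so $2x_\eta-v\ge p/2-\eps_k\ge2\eps_k$. Off $S$, \eqref{eq:LP1} gives
\[
v\le\eps_k+\frac{(1+\eta)z^*+\eta}{B},\qquad\text{while}\qquad
2x_\eta\ge\frac{(1+\eta)z^*+2\eta}{B}.
\]
So $2x_\eta-v\ge\eta/B-\eps_k\ge2\eps_k$. Lemma~\ref{lem:hide} applies.

\xhdr{The proposal satisfies Lemma~\ref{lem:audit}.}
Condition (i) is immediate. For the others, condition on $\sigma_1,\dots,\sigma_k$ and on all the $b_\phi$. The entries of each file are then independent.

If $\sigma_k=\phi$ and $b_\phi\notin S(\theta)$, passing requires a likelihood ratio of at least $e^{k^2}$ against the true state. This has probability at most $e^{-k^2}$, which gives (iii).

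For (ii), let $k$ be large. Except with probability $\sum_{j>\sqrt k}\eps_j=O(k^{-5})$, we have $\sigma_j=\theta^*$ for all $\sqrt k<j\le k$. Assume this. The file of $\theta^*$ then has at least $B(k^2-k)$ entries from these epochs, and it has the same law under $\theta$ as under $\theta^*$. Fix $\phi'$ with $b_{\theta^*}\notin S(\phi')$, and let $\Lambda$ be the log-likelihood ratio of this file, for $\theta^*$ against $\phi'$. An entry from epoch $j$ contributes to $\Ex\,e^{-\lambda_k\Lambda}$ the factor
\[
1-\lambda_k\textstyle\sum_aq_{\eta_j}(a|\theta^*,b_{\theta^*})\,\KL_a^{\lambda_k}(\theta^*,\phi')\le1 .
\]
For $\sqrt k<j\le k$ this factor is at most $\exp\bigl(-\lambda_k(1+k^{-1/4}/2)/B\bigr)$, by \eqref{eq:drift2}, $\lambda_k\le\lambda_j$ and $\eta_j\ge k^{-1/4}$. Markov's inequality gives
\[
\Pr[\Lambda<k^2]\le\exp\Bigl(\lambda_k\bigl[k^2-(k^2-k)(1+k^{-1/4}/2)\bigr]\Bigr)=e^{-\Omega(k^{5/4})}.
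\]
So the proposal equals $b_{\theta^*}$ except with probability $O(k^{-5})$, and $b_{\theta^*}$ has law $x^*(\cdot|\theta)$. If $k_0$ is large enough, all hypotheses of Lemma~\ref{lem:audit} hold for $k\ge k_0$. Thus the policy is well defined and BIC.

\xhdr{Regret.}
In epoch $k$, estimation costs $O(\log(k+1))$ and exploitation costs $O(1)$. Verification costs
\[
2B(2k-1)\bigl(\OPT-r(x_{\eta_k})\bigr)\le(2k-1)\bigl((1+\eta_k)c^*+2\eta_k/p\bigr).
\]
So the regret through epoch $k$ is at most $(c^*+o(1))k^2$. If round $T$ lies in epoch $k>k_0$, then $T\ge e^{(k-1)^2}$. As every round has nonnegative regret, $R_\pi(T)\le(c^*+o(1))\log T$. \qed

\section{Sublogarithmic regret: proof of Theorem~\ref{thm:sub}}

Write $\phi\sqsubseteq\theta$ if $\phi\preceq\theta$ and $D_{a,\phi}=D_{a,\theta}$ for all $a\in S(\phi)$. With finite supports, absolute continuity is equivalent to finite divergence. Hence
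\[
\Alt(\phi,b)=\{\theta:\ \phi\sqsubseteq\theta,\ b\notin S(\theta)\}.
\]

If $c^*=0$, then $\xo+\beta z^*\in F$ for small $\beta>0$. So $z^*$ vanishes off $S$, and $y^*=0$. By \eqref{eq:LP2},
\begin{equation}\label{eq:zero}
x^*(b|\phi)>0\ \Rightarrow\ \Alt(\phi,b)=\emptyset .
\end{equation}
If $F$ is a single point, then $x^*$ is positive on $S$, so all the sets $\Alt$ are empty. Thus (c) follows from (b) and Theorem~\ref{thm:opt}.

Both (a) and (b) use the following \emph{free test} of a signal $\sigma$ with tolerance $\gamma\le1/2$. Draw $N$ actions from $\xo(\cdot|\sigma)$. Reject if $\sigma=\bot$. If $\sigma=\phi$, accept when the likelihood ratio of $\phi$ is at least $1/\gamma$ against every state that differs from $\phi$ on some action in $S(\phi)$.

Let $\theta$ be the true state and $\sigma=\phi\preceq\theta$. If $\phi\not\sqsubseteq\theta$, the test accepts with probability at most $\gamma$. If $\phi\sqsubseteq\theta$, the data have the same law as under $\phi$, and each one-step log-likelihood ratio $X$ has $\Ex\,e^{-X/2}\le\rho$ for a constant $\rho<1$. The test then rejects with probability at most $|\Theta|\gamma^{-1/2}\rho^N$. We take $N=O(\log(1/\gamma))$ so that this is at most $\gamma$.

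\xhdr{Part (a).}
Let $L=\log T$ be large, $\eps=L^{-3}$ and $\gamma=1/T$. Run $\Explore(\eps)$, with output $\sigma$, and then the free test with tolerance $\gamma$. The test has allocation at most $\xo+\eps$. By Lemma~\ref{lem:hide}, it can be hidden under $\xo+(2\eps/p)h$, at cost $O(L\eps)$. Propose a draw from $x^*(\cdot|\sigma)$ if the test accepts, and $\bot$ otherwise.

Apply Lemma~\ref{lem:audit} with $\alpha=1/L$. Condition (ii) holds because $\eps+\gamma\le\alpha^2$. For (iii), if $\sigma=\phi$ and the drawn action is not in $S(\theta)$, then $\phi\not\sqsubseteq\theta$ by \eqref{eq:zero}. So the test accepts with probability at most $\gamma$. The continuation covers the horizon, and the total regret is $O(\log L)$. \qed

\xhdr{Part (b).}
Now $\phi\sqsubseteq\theta$ implies $S(\phi)\subseteq S(\theta)$. Call a signal \emph{bad} in state $\theta$ if $\sigma=\bot$ or $\sigma\not\sqsubseteq\theta$. Put $\eps=p/10$ and $\gamma_k=2^{-k}\eps/2$. We maintain a signal $\sigma_k$ that is $(\eps-\gamma_k)$-accurate, and is bad with probability at most $\gamma_k$ in each state. The output $\sigma_0$ of $\Explore(\gamma_0)$ qualifies.

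Epoch $k=0,1,\dots$ runs the free test on $\sigma_k$ with tolerance $\gamma_{k+1}/2$. If the test rejects, it runs $\Explore(\gamma_{k+1}/2)$ to obtain $\sigma_{k+1}$. Otherwise it sets $\sigma_{k+1}=\sigma_k$, and draws from $\xo(\cdot|\sigma_k)$ for the same number of steps. This procedure is admissible. The error probability grows by at most $\gamma_{k+1}/2\le\gamma_k-\gamma_{k+1}$. The new signal is bad only if a bad signal was accepted or $\Explore$ erred, which has probability at most $\gamma_{k+1}$. So the invariant persists.

With probability at least $1-2\gamma_k$, the signal $\sigma_k$ is not bad and is accepted. Hence the allocations of the procedure satisfy $v^s\le2\gamma_k$ off $S$, and $v^s\le\xo+2\eps$ on $S$. Put $\beta=5\gamma_k/p\le1/4$, $x=\xo+\beta h$ and $w=2x-v^s$. We check that $w$ is implementable from $\sigma_k$.
\begin{itemize}
\item On $S$ we have $w\ge p/2-2\eps\ge2\eps$, so $\hat w\ge0$ by Lemma~\ref{lem:exact}(a).
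\item Off $S$ we have $8\gamma_k\le w\le2\beta$. For each $a$, apply Lemma~\ref{lem:exact}(b) to the representatives $\theta$ with $a\notin S(\theta)$. It gives $|\hat w-w|\le4\eps\beta+3\gamma_k=5\gamma_k$, so again $\hat w\ge0$.
\end{itemize}
Thus the epoch can be hidden under $x$. It lasts $O(k+1)$ rounds, each with regret at most $\beta=O(2^{-k})$. The sum over all epochs is finite. \qed

\section{Conclusions and open questions}

Noise does not force the principal to give up any slack in the incentive constraints. She can compete with every BIC policy, and one linear program gives the exact coefficient of $\log T$ in her regret.

Three questions remain. First, when $c^*=0$ we do not always determine the exact order of regret. For finite supports and a non-unique optimum, it may lie anywhere between our $O(\log\log T)$ bound and a constant; for general noise we prove only $o(\log T)$. Second, the policy of Theorem~\ref{thm:opt} needs the exact probabilities that its tests pass, and we prove polynomial running time only for Theorems~\ref{thm:log} and~\ref{thm:free}. It would be useful to have an efficient policy with the optimal constant and good lower-order terms. Third, Lemma~\ref{lem:exact} inverts a finite matrix, and we do not know what replaces it for infinite state spaces.

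\appendix
\section{The lower bound in Theorem~\ref{thm:opt}}\label{app:LB}

Write $L=\log T$. Take BIC policies, one for each $T$ in a sequence tending to infinity, whose regrets $R_T$ satisfy $R_T/L\to c<\infty$. We construct a feasible solution of the linear program with value $c$. This shows that $\liminf R^*(T)/\log T\ge c^*$.

\xhdr{The variables.}
Let $N_a$ count the plays of $a$ in the first $T$ rounds, and put $\bar x_T(a|\theta)=\Ex_\theta[N_a]/T$. By Lemma~\ref{lem:Q}, $\bar x_T\in Q$. Write it as a mixture of vertices of $Q$. Every vertex outside $F$ loses at least a fixed positive amount of reward, so these vertices have total weight $O(R_T/T)$. Hence there is $x_T\in F$ with $\|\bar x_T-x_T\|=O(L/T)$. Define
\[
z_T=\frac TL(\bar x_T-x_T)\in\cK,\qquad
y_T(\theta,b,a)=\frac{\Ex_\theta[N_bN_a]}{TL}.
\]
Then $z_T$ is bounded and $-r(z_T)=R_T/L$. For every $a\notin S(\theta)$,
\begin{equation}\label{eq:few}
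\Ex_\theta[N_a]=L\,z_T(a|\theta)=O(L).
\end{equation}
Since $\sum_bN_b\le T$, constraint \eqref{eq:LP1} holds for $(y_T,z_T)$. In particular $y_T$ is bounded. Pass to a subsequence along which $(x_T,z_T,y_T)$ converges to some $(x,z,y)$. It remains to prove \eqref{eq:LP2} for the limit.

\xhdr{The information constraint.}
Fix $\theta$, $b\in S(\theta)$, $\phi\in\Alt(\theta,b)$ and $\eta\in(0,1/2)$. In state $\theta$ only actions in $E(\theta)$ are played, and all of them have finite divergence $\KL_a=\KL_a(\theta,\phi)$. Let $\Lambda$ be the log-likelihood ratio of the history, for $\theta$ against $\phi$, and put
\[
I=\textstyle\sum_{a\in E(\theta)\setminus S(\theta)}N_a\,\KL_a .
\]
Draw an i.i.d.\ sequence of observations for each action in advance, with log-likelihood ratios $X_{a,1},X_{a,2},\dots$. Then $\Lambda=\sum_a\sum_{s\le N_a}X_{a,s}$. Actions with $\KL_a=0$, which include all of $S(\theta)$, contribute nothing. For each other action, the strong law of large numbers gives
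\[
\max_{m\le L/\KL_a}\Bigl|\textstyle\sum_{s\le m}X_{a,s}-m\,\KL_a\Bigr|=o(L)\qquad\text{almost surely}.
\]
This quantity does not depend on the policy. On the event $I\le L$ we have $N_a\le L/\KL_a$, so
\begin{equation}\label{eq:lln}
\Pr\nolimits_\theta\bigl[I\le(1-2\eta)L,\ \Lambda>(1-\eta)L\bigr]\to0 .
\end{equation}
Since $b\notin S(\phi)$, a change of measure and \eqref{eq:few} give
\begin{equation}\label{eq:com}
\Ex_\theta\Bigl[\frac{N_b}T\,\mathbf 1\{\Lambda\le(1-\eta)L\}\Bigr]
\le T^{1-\eta}\,\frac{\Ex_\phi[N_b]}T=O(LT^{-\eta})\to0 .
\end{equation}
By \eqref{eq:lln}, \eqref{eq:com} and $N_b/T\le1$, we have $\Ex_\theta\bigl[(N_b/T)\,\mathbf 1\{I\le(1-2\eta)L\}\bigr]\to0$. Therefore
\[
\sum_ay_T(\theta,b,a)\,\KL_a=\Ex_\theta\Bigl[\frac{N_b}T\cdot\frac IL\Bigr]
\ge(1-2\eta)\bigl(\bar x_T(b|\theta)-o(1)\bigr).
\]
Letting $T\to\infty$ and then $\eta\to0$ yields \eqref{eq:LP2}. Hence $c=-r(z)\ge c^*$. \qed

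\end{document}
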